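\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\gradT}{\langle|\nabla T|^2\rangle}
\newcommand{\Pra}{\mathit{Pr}}
\newcommand{\Nus}{\mathit{Nu}}
\newcommand{\Ray}{\mathit{Ra}}
\newcommand{\sym}{\nabla_{\!s}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\vu}{\vec{u}}
\newcommand{\vv}{\vec{v}}
\newcommand{\vw}{\vec{w}}
\newcommand{\vb}{\vec{b}}
\newcommand{\vg}{\vec{g}}
\newcommand{\vK}{\vec{K}}
\newcommand{\ez}{\hat{\vec{e}}_z}
\newcommand{\nn}{\hat{\vec{n}}}

\begin{document}
\begin{frontmatter}
\title{The ultimate scaling law and sharp bounds for convection between balanced sources and sinks}
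\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove matching upper and lower bounds on heat transport for the three-dimensional Boussinesq equations. Take an insulated container with Navier-slip walls that is symmetric about a horizontal axis, and let the internal heating vary linearly in the horizontal direction across that axis. Then \emph{every} Leray--Hopf solution obeys the `ultimate' law $\Nus\sim\Ray^{1/2}$, with constants independent of the Prandtl number. If the container has no-slip walls and turns freely on a viscous bearing, we find the exact prefactor and show that all solutions approach a rigid rotation. If it is held fixed, all solutions satisfy $\Nus\gtrsim\Ray^{1/3}$ at fixed Prandtl number. For a class of sources that heat a no-slip disc from below, we construct steady solutions with $\Nus\sim\Ray$ at each Prandtl number. It follows that all three exponents $\alpha=0,2/3,1$ in the bounds $\gradT\gtrsim R^{-\alpha}$ of Song, Fantuzzi and Tobasco are optimal.
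\end{abstract}
\end{frontmatter}

\section{Introduction}
\noindent
A basic goal of convection theory is to derive the relation between the Nusselt number $\Nus$ and the Rayleigh number $\Ray$ from the equations of motion. The two main predictions are the classical law $\Nus\sim\Ray^{1/3}$ \cite{Malkus54} and the `ultimate' law $\Nus\sim\Ray^{1/2}$ \cite{Kraichnan,Spiegel}. At a fixed Prandtl number, the second says that transport does not depend on the molecular diffusivities. Its status for boundary-driven flows is still debated \cite{LohseShishkina}, but it has been observed in fluids that are heated and cooled internally \cite{Lepot,Bouillaut,Kazemi}. See \cite{ShishkinaLohse} for a recent discussion.

Rigorous results are almost all one-sided. The methods of Howard \cite{Howard} and of Doering and Constantin \cite{DC} show that transport cannot be too large. For internal sources and sinks, an upper bound on $\Nus$ with the ultimate exponent is known for solutions that are assumed to dissipate energy at the turbulent rate \cite{Velocity}. It is much less clear how to show that transport cannot be too small. F\"oldes and Park \cite{FoldesPark} recently obtained a lower bound with exponent $7/192$ for two-dimensional Rayleigh--B\'enard convection at infinite Prandtl number, after adding noise to the equations. We know of no earlier convection problem for which the ultimate law has been proved from both sides and for all solutions. This paper gives one.

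We use the setting of Song, Fantuzzi and Tobasco \cite{SFT}. Let $\Omega$ be a bounded, connected Lipschitz domain in two or three dimensions, and consider
\begin{equation}\label{e:bouss}
\begin{cases}
\Pra^{-1}(\partial_t\vu+\vu\cdot\nabla\vu)+\nabla p=\Delta\vu+RT\vg,\quad\nabla\cdot\vu=0&\text{in }\Omega,\\
\partial_tT+\vu\cdot\nabla T=\Delta T+f&\text{in }\Omega,\\
\vu\cdot\nn=0,\quad\nn\cdot\nabla T=0&\text{at }\partial\Omega.
\end{cases}
\end{equation}
Here $\vg=\nabla\varphi$ for a smooth potential $\varphi$, and uniform gravity corresponds to $\varphi=z$. The source $f(\vec x)\not\equiv0$ is bounded and has mean zero, and $T$ is normalized to have mean zero. The parameters are the Prandtl number $\Pra$ and the flux-based Rayleigh number $R$. Writing $\mean\cdot$ for the average over space and infinite time, we follow \cite{Miquel} and set
\begin{equation}\label{e:NuRa}
\Ray=R\mean{T^2}^{1/2},\qquad\Nus=R/\Ray=\mean{T^2}^{-1/2}.
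\end{equation}
Theorem~5.1 of \cite{SFT} states that, for large $R$ and uniformly in $\Pra$,
\begin{equation}\label{e:SFT}
\gradT\gtrsim\begin{cases}1&\text{if }\mean{f\varphi}>0,\\R^{-2/3}&\text{if }\mean{f\varphi}=0,\\R^{-1}&\text{if }\mean{f\varphi}<0.\end{cases}
\end{equation}
That paper leaves open whether solutions of \eqref{e:bouss} ever attain these rates, and whether turbulence can be excluded in the middle case. The first rate is attained trivially, since $\gradT$ never exceeds its value for a fluid at rest. We settle the other two.

Several of our results concern a \emph{solid of revolution}, meaning a domain that is invariant under rotations about the horizontal $y$-axis. The rotations are generated by
\[
\vK=(-z,0,x).
\]
In two dimensions, we drop $y$ and take a disc or an annulus. We consider three wall laws: (F) no slip on a fixed container; (S) Navier slip on a fixed container; and (D) no slip on a drum, that is, a solid of revolution that is free to turn about its axis on a viscous bearing.

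Section~\ref{s:bound} proves a variational \emph{upper} bound on $\gradT$, in which the test function is a velocity field. Section~\ref{s:all} applies it. With uniform gravity and $f=x$ in any solid of revolution, under (S) or (D), Theorem~\ref{t:ultimate} gives
\begin{equation}\label{e:intro1}
\gradT\sim R^{-2/3}\quad\text{and}\quad\Nus\sim\Ray^{1/2}
\end{equation}
for every Leray--Hopf solution. There is no condition on the initial data, on $\Pra$, or on the size of the friction coefficient. The same law holds in an ordinary no-slip box when $\Pra\ge R^{1/3}$, for any smooth compactly supported source with zero horizontal averages. For a fixed no-slip solid of revolution with $f=x$, Theorem~\ref{t:noslip} gives $\Nus\gtrsim\Ray^{1/3}$ for every solution at fixed $\Pra$.

Section~\ref{s:exact} finds the prefactor in \eqref{e:intro1}. For a drum with bearing friction $A$, Theorem~\ref{t:exact} shows that every solution satisfies
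\begin{equation}\label{e:intro2}
\gradT=\Big(\frac AR\Big)^{2/3}\Big(1+O\Big(\frac1{\log^2R}\Big)\Big).
\end{equation}
It also shows that $(\vu,T)$ approaches $(U\vK,z/U)$, where $U=(R/A)^{1/3}$, in the sense that the relative error in the time-averaged $H^1$-norm tends to zero. Thus the flow is laminar to leading order, although its Reynolds number $U/\Pra$ diverges.

Section~\ref{s:steady} treats heating from below. For a class of smooth sources in a fixed no-slip disc and each $\Pra\in(0,\infty)$, Theorem~\ref{t:steady} produces steady solutions with
\begin{equation}\label{e:intro3}
\gradT=\frac{C(f)+o(1)}R\quad\text{and}\quad\Nus\sim\Ray.
\end{equation}
This attains the last bound in \eqref{e:SFT}. Section~\ref{s:conclusion} lists what remains open.

The law \eqref{e:intro1} has the ultimate exponent in $\Ray$, but it does not come from a turbulent cascade. It lacks the factor $\Pra^{1/2}$ of mixing-length theory, and it makes no claim about the experiments cited above, which are heated from below.

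Our arguments draw on several earlier ideas. The bound on viscous dissipation through potential energy is due to Paparella and Young \cite{PY} and is used in \cite{SFT}. Testing the momentum equation against a fixed field is the method of Doering and Foias \cite{DF}, and logarithmic cutoffs go back to Hopf \cite{Hopf}. The drum is a continuum relative of Malkus's waterwheel \cite{Malkus72}. Nearly circular `flywheel' convection appears in the asymptotic studies \cite{Weinbaum,JMW,Proctor}. The scaling \eqref{e:intro3} was discovered by Miquel, Lepot, Bouillaut and Gallet \cite{Miquel}, by a formal expansion and simulations in a stress-free square. Our construction has the same leading-order balance as theirs. Its linear estimate adapts the positivity method for steady inviscid limits \cite{GuoNguyen,FGLT} to a base flow that vanishes at the wall.

\subsection{Notation}
\noindent
We write $X\lesssim Y$ for $X\le CY$, and $X\sim Y$ if also $Y\lesssim X$. Constants never depend on $R$ or on the solution, and they are independent of $\Pra$ except in Section~\ref{s:steady}. The average over $\Omega$ is $\fint$, the average over $\Omega\times(0,\tau)$ is $\mean\cdot_\tau$, and
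\[
\|h\|=\Big(\fint|h|^2\Big)^{1/2},\qquad\|h\|_{-1}=\sup\Big\{\fint h\xi:\ \fint\xi=0,\ \|\nabla\xi\|\le1\Big\}.
\]
The symmetric part of $\nabla\vu$ is $\sym\vu$, and $d(\vec x)$ is the distance to $\partial\Omega$. We use the standard inequalities
\begin{equation}\label{e:hardy}
\|h/d\|\lesssim\|\nabla h\|\quad(h\in H^1_0),\qquad\int_{\{d<s\}}|h|\lesssim s\|h\|_{W^{1,1}}\quad(h\in W^{1,1},\ s>0).
\end{equation}
There is a regularized distance $\tilde d\in C^\infty(\Omega)$ with $\tilde d\sim d$, $|\nabla\tilde d|\lesssim1$ and $|\nabla^2\tilde d|\lesssim1/d$ \cite[Ch.~VI]{Stein}. In a solid of revolution we average it over rotations, so that $\vK\cdot\nabla\tilde d=0$.

\section{A variational upper bound on thermal dissipation}\label{s:bound}
\noindent
We first put the three wall laws in a common form and record the balance laws for weak solutions. The upper bound follows in Section~\ref{ss:upper}.

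\subsection{Wall laws and balance laws}
\noindent
Let $V_0$ be the space of divergence-free fields in $H^1_0(\Omega)$. Each wall law is specified by a space $V$ and a dissipation form $a$.
\begin{itemize}
\item[(F)] $V=V_0$ and $a(\vu,\vv)=2\fint\sym\vu:\sym\vv$.
\item[(S)] $V$ consists of the divergence-free $H^1$ fields with $\vu\cdot\nn=0$. For a fixed $\beta>0$,
\[
a(\vu,\vv)=2\fint\sym\vu:\sym\vv+\frac\beta{|\Omega|}\int_{\partial\Omega}\vu\cdot\vv.
\]
This is the weak form of $2(\sym\vu\,\nn)_{\rm tan}+\beta\vu=0$.
\item[(D)] $V=V_0\oplus\mathbb R\vK$, so that $\vu=\omega(\vu)\vK$ at the wall. For a fixed $A>0$,
\[
a(\vu,\vv)=2\fint\sym\vu:\sym\vv+A\,\omega(\vu)\omega(\vv).
\]
A drum with moment of inertia $I\ge0$ obeys $\Pra^{-1}I\dot\omega+A\omega=-2|\Omega|^{-1}\int_{\partial\Omega}(\sym\vu\,\nn)\cdot\vK$. The friction $A$ is measured in units of the viscous torque. The source $f$ stays fixed in the laboratory frame.
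\end{itemize}
Let $(\vu,\vv)_*=\fint\vu\cdot\vv$, with the extra term $I\omega(\vu)\omega(\vv)$ in case (D). In all three cases Korn's inequality gives
\begin{equation}\label{e:korn}
\|\vu\|^2+\|\nabla\vu\|^2\lesssim a(\vu,\vu)\quad\text{for }\vu\in V.
\end{equation}

A \emph{Leray--Hopf solution} is a pair $\vu\in L^2_{\rm loc}([0,\infty);V)$, $T\in L^2_{\rm loc}([0,\infty);H^1)$, weakly continuous in time in the energy norms, with $\fint T=0$, such that
\begin{align*}
\frac1\tau\Big[\fint T\xi\Big]_0^\tau+\mean{(\nabla T-T\vu)\cdot\nabla\xi}_\tau&=\fint f\xi,\\
\frac1{\tau\Pra}\big[(\vu,\vv)_*\big]_0^\tau+\mean{a(\vu,\vv)}_\tau&=\mean{\Pra^{-1}\vu\otimes\vu:\sym\vv+RT\vg\cdot\vv}_\tau,\\
\frac1{2\tau}\big[\|T\|^2\big]_0^\tau+\gradT_\tau&\le\mean{fT}_\tau,\\
\frac1{2\tau\Pra}\big[(\vu,\vu)_*\big]_0^\tau+\mean{a(\vu,\vu)}_\tau&\le R\mean{T\vg\cdot\vu}_\tau
\end{align*}
for all $\tau>0$, all Lipschitz $\xi$ and all Lipschitz $\vv\in V$. The usual Galerkin method \cite{Temam} gives such a solution for all finite-energy initial data. We allow $\Pra=\infty$, in which case the terms containing $\Pra^{-1}$ and the continuity of $\vu$ are dropped.

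By the two energy inequalities and \eqref{e:korn}, the averages $\gradT_\tau$ and $\mean{a(\vu,\vu)}_\tau$ are bounded for $\tau\ge1$, and $\|T(\tau)\|^2+\Pra^{-1}(\vu(\tau),\vu(\tau))_*=O(\tau)$. From now on, $\mean\cdot$ is the limit along any sequence $\tau_n\to\infty$ for which the finitely many averages in question converge. Every sequence has such a subsequence, so our bounds hold for both the limit inferior and the limit superior. The endpoint terms in the first two identities vanish in the limit, and we obtain
\begin{align}
\fint f\xi&=\mean{(\nabla T-T\vu)\cdot\nabla\xi},\label{e:heat}\\
R\mean{T\vg\cdot\vv}&=\mean{a(\vu,\vv)}-\Pra^{-1}\mean{\vu\otimes\vu:\sym\vv},\label{e:mom}\\
\gradT&\le\mean{fT},\label{e:var}\\
\mean{a(\vu,\vu)}&\le R\mean{T\vg\cdot\vu}=R\mean{\vg\cdot\nabla T}-R\mean{f\varphi}.\label{e:energy}
\end{align}
The last equality is \eqref{e:heat} with $\xi=\varphi$. In view of \eqref{e:korn} and \eqref{e:energy}, the proof of \eqref{e:SFT} in \cite{SFT} applies to all three wall laws.

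\subsection{The upper bound}\label{ss:upper}
\begin{theorem}\label{t:upper}
Suppose $\mean{f\varphi}=0$. Let $\vv\in V$ be Lipschitz, and let $M\ge0$ satisfy $|\fint\vu\otimes\vu:\sym\vv|\le M\,a(\vu,\vu)$ for all $\vu\in V$. Then every Leray--Hopf solution obeys
\begin{equation}\label{e:upper}
\gradT^{1/2}\le\|f-\vg\cdot\vv\|_{-1}+\frac{\|\vg\|M}{\Pra}+\Big(\frac{\|\vg\|\,a(\vv,\vv)}R\Big)^{1/3}.
\end{equation}
\end{theorem}
\begin{remark}
The mechanism is clearest when $f=\vg\cdot\vv$. The production of temperature variance is then the same quantity as the buoyancy force acting on the mode $\vv$. That force must be balanced by viscosity and by Reynolds stresses, and Reynolds stresses exert no force on a rigid motion.
\end{remark}
\begin{proof}
Let $s=\gradT^{1/2}$, which we may assume is positive, and let $E=\mean{a(\vu,\vu)}$. By \eqref{e:energy},
\begin{equation}\label{e:E}
E\le R\|\vg\|s.
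\end{equation}
Write $f=(f-\vg\cdot\vv)+\vg\cdot\vv$ in \eqref{e:var} and apply \eqref{e:mom}. This gives
\[
s^2\le\|f-\vg\cdot\vv\|_{-1}\,s+\frac{ME}{R\Pra}+\frac{a(\vv,\vv)^{1/2}E^{1/2}}R.
\]
Let $b$ be the sum of the first two terms on the right of \eqref{e:upper}, and let $c$ be the third. Inserting \eqref{e:E} and dividing by $s$, we get $s\le b+c^{3/2}s^{-1/2}$. If $s\ge c$, this gives $s\le b+c$. If $s<c$, the same conclusion is immediate.
\end{proof}

\section{Scaling laws for all solutions}\label{s:all}
\noindent
We now choose $\vv$ in Theorem~\ref{t:upper}. For the opposite bounds, fix a smooth $\xi$ with $\fint f\xi=1$. Then \eqref{e:heat} gives
\begin{equation}\label{e:lower}
1\lesssim\gradT^{1/2}+\mean{T^2}^{1/2}\mean{|\vu|^2}^{1/2}.
\end{equation}

\subsection{The ultimate law}
\begin{theorem}\label{t:ultimate}
Let $f=\vg\cdot\vv\not\equiv0$ for a Lipschitz field $\vv\in V$. Assume that
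\[
\text{either}\quad\sym\vv=0\quad\text{or}\quad\Pra\ge R^{1/3}.
\]
There is an $R_0$ such that, for $R\ge R_0$, every Leray--Hopf solution satisfies
\[
\mean{T^2}\sim\gradT\sim R^{-2/3},\qquad\mean{|\vu|^2}\sim\mean{|\nabla\vu|^2}\sim R^{2/3},\qquad\Nus\sim\Ray^{1/2}.
\]
The threshold $R_0$ and the constants depend only on $\Omega$, $\varphi$, $\vv$ and the friction coefficient.
\end{theorem}
\begin{remark}
The first alternative holds with $\vv=\vK$ in any solid of revolution, under (S) or (D). Uniform gravity then gives $f=x$. More generally one can take $f=\vK\cdot\nabla\varphi$ for any smooth potential that is not axisymmetric.
\end{remark}
\begin{remark}
For the second alternative, let $\Omega=\Sigma\times(0,1)$ be an upright container, with $\varphi=z$ and wall law (F) or (S). Let $f\in C_c^\infty(\Omega)$ have zero average on each horizontal plane. Bogovskii's operator $\mathcal S$ is a linear right inverse of the divergence on $\Sigma$ that maps mean-zero functions in $C_c^\infty(\Sigma)$ to fields in $C_c^\infty(\Sigma)$ and is bounded between Sobolev spaces of all orders \cite[Ch.~III]{Galdi}. So $\vv=(-\mathcal S\partial_zf,f)$ is admissible. This covers $\Pra=\infty$, and shows that the middle bound in \eqref{e:SFT} is also optimal for fixed no-slip walls.
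\end{remark}
\begin{proof}
We have $\mean{f\varphi}=\fint\vv\cdot\nabla(\varphi^2/2)=0$, so Theorem~\ref{t:upper} applies, and the first term in \eqref{e:upper} vanishes. If $\sym\vv=0$ we take $M=0$. Otherwise \eqref{e:korn} allows $M\lesssim1$, and then $M/\Pra\lesssim R^{-1/3}$. In both cases, Poincar\'e's inequality, \eqref{e:korn} and \eqref{e:E} give
\[
\mean{T^2}\lesssim\gradT\lesssim R^{-2/3},\qquad\mean{|\vu|^2}\lesssim\mean{a(\vu,\vu)}\lesssim R^{2/3},\qquad\mean{|\nabla\vu|^2}\lesssim R^{2/3}.
\]
For large $R$, the first term on the right of \eqref{e:lower} is small, so $\mean{T^2}\mean{|\vu|^2}\gtrsim1$. With the upper bounds, this forces $\mean{T^2}\gtrsim R^{-2/3}$ and $\mean{|\vu|^2}\gtrsim R^{2/3}$. The lower bounds on the gradients follow from Poincar\'e's inequality, which holds on $V$ because no non-zero constant field is tangent to $\partial\Omega$. Finally, $\Nus\sim R^{1/3}$ and $\Ray\sim R^{2/3}$ by \eqref{e:NuRa}.
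\end{proof}

\subsection{Fixed no-slip walls}
\noindent
Under (F), the rotation $\vK$ is not admissible. Cutting it off near the wall still gives the classical exponent as a lower bound on $\Nus$.
\begin{theorem}\label{t:noslip}
Let $\Omega$ be a solid of revolution with wall law (F), and let $f=\vg\cdot\vK\not\equiv0$. For $R\ge1$ and $\Pra\in(0,\infty]$, every Leray--Hopf solution satisfies
\[
R^{-2/3}\lesssim\gradT\lesssim\Big(\frac{1+\Pra^{-1}}R\Big)^{1/2}\quad\text{and}\quad\Nus\gtrsim\Big(\frac\Ray{1+\Pra^{-1}}\Big)^{1/3}.
\]
\end{theorem}
\begin{proof}
Again $\mean{f\varphi}=0$. By \eqref{e:lower} and \eqref{e:E}, $1\lesssim\gradT^{1/2}+R^{1/2}\gradT^{3/4}$, which gives the lower bound on $\gradT$.

For $\delta\in(0,1]$, set
\begin{equation}\label{e:cutoff}
\rho_\delta=h(\tilde d/\delta),
\end{equation}
where $h$ is smooth and non-decreasing, with $h=0$ on $[0,1/2]$ and $h=1$ on $[1,\infty)$. The field $\vv=\rho_\delta\vK$ belongs to $V_0$. Its strain $\sym\vv$ is $O(1/\delta)$ and is supported where $d\lesssim\delta$. By \eqref{e:hardy},
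\[
a(\vv,\vv)\lesssim\delta^{-1},\qquad\Big|\fint\vu\otimes\vu:\sym\vv\Big|\lesssim\delta\|\vu/d\|^2\lesssim\delta\,a(\vu,\vu),\qquad\|(1-\rho_\delta)f\|_{-1}\lesssim\delta.
\]
Write $P=1+\Pra^{-1}$. Theorem~\ref{t:upper} gives $\gradT^{1/2}\lesssim P\delta+(R\delta)^{-1/3}$, and the choice $\delta=R^{-1/4}P^{-3/4}$ yields $\gradT\lesssim(P/R)^{1/2}$. Hence $\Nus^4\gtrsim R/P=\Ray\,\Nus/P$.
\end{proof}

\section{Asymptotic analysis of all solutions}\label{s:exact}
\noindent
In this section $\Omega$ is a solid of revolution, $\varphi=z$ and $f=x$. The wall law is (S) or (D). In both cases we write
\[
A=a(\vK,\vK),\qquad U=(R/A)^{1/3}.
\]
In case (D) this is the earlier $A$. In case (S), $A$ is a fixed multiple of $\beta$, and we assume that the multiples of $\vK$ are the only rigid motions in $V$. This excludes only three-dimensional balls and spherical shells.

\begin{theorem}\label{t:exact}
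There is a constant $C$, depending only on $\Omega$, with the following property. Let $U\ge2$ and
\[
\mathcal E=\begin{cases}C\big(A/\log^2U+U^{-1/4}\big)&\text{in case (D)},\\C\big(\beta^{1/2}+U^{-2/5}\big)&\text{in case (S)}.\end{cases}
\]
For all $\Pra\in(0,\infty]$, every Leray--Hopf solution satisfies
\begin{gather}
1-\mathcal E\le U^2\gradT\le1,\label{e:exact1}\\
A^{-1}\mean{a(\vu/U-\vK,\vu/U-\vK)}+\mean{|U\nabla T-\ez|^2}\le6\,\mathcal E.\label{e:exact2}
\end{gather}
\end{theorem}
\begin{remark}
For a drum with fixed $A$, we have $\mathcal E\to0$ as $R\to\infty$, which proves \eqref{e:intro2}. Poincar\'e's inequality and \eqref{e:exact2} give $U\mean{T^2}^{1/2}\to\|z\|$. Therefore
\[
\frac\Nus{\Ray^{1/2}}\to\frac1{A^{1/2}\|z\|^{3/2}},
\]
uniformly over solutions and Prandtl numbers. For a circular cylinder of unit radius, the limit is $(8/A)^{1/2}$. Under (S), the same prefactor becomes exact in the limit of long slip length.
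\end{remark}
\begin{proof}
Set $\hat\vu=\vu/U$ and $\hat T=UT$. Split $\hat\vu=\omega(t)\vK+\vv$ with $a(\vv,\vK)=0$, and define
\[
X=\mean{|\nabla\hat T|^2},\qquad W=\mean{\omega^2},\qquad Y=A^{-1}\mean{a(\vv,\vv)},\qquad N=\mean{\partial_z\hat T}.
\]
We show that the deficit $1-X$ is non-negative and controls the left side of \eqref{e:exact2}. Then we bound it.

\paragraph{Torque and energy}
Combine \eqref{e:var} with \eqref{e:mom} for the test field $\vK$, and also rescale \eqref{e:energy}. Since $R=AU^3$, the results are
\begin{equation}\label{e:chain}
X\le\mean\omega\le W^{1/2},\qquad W+Y\le N\le X^{1/2}.
\end{equation}
Thus $X^2\le W\le N\le X^{1/2}$. It follows that $X\le1$, $W+Y\le1$ and $1-N\le2(1-X)$. The two terms on the left of \eqref{e:exact2} are therefore
\[
W+Y-2\mean\omega+1\le2(1-X)\quad\text{and}\quad X-2N+1\le4(1-X).
\]
It remains to prove $1-X\le\mathcal E$.

\paragraph{The heat equation near the wall}
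Let $\rho\in C_c^\infty(\Omega)$ be axisymmetric with $0\le\rho\le1$, and put $\xi=-\partial_x\rho$. Differentiating $\vK\cdot\nabla\rho=0$ in $x$ gives $\vK\cdot\nabla\xi=\partial_z\rho$. Hence
\[
\fint x\xi=\fint\rho,\qquad-\fint\hat T\,\vK\cdot\nabla\xi=\fint\rho\,\partial_z\hat T.
\]
With this test function, \eqref{e:heat} becomes
\begin{equation}\label{e:wall}
\fint\rho=\mean{\omega\rho\,\partial_z\hat T}+\mean{\xi\,\vv\cdot\nabla\hat T}+U^{-1}\mean{\nabla\xi\cdot\nabla\hat T}.
\end{equation}
Define $\eta=\fint(1-\rho)+U^{-1}\|\nabla\xi\|$. Let $\mu\ge0$ be such that $\|\xi\vv\|^2\le\mu^2a(\vv,\vv)/A$ whenever $\vv\in V$ and $a(\vv,\vK)=0$. By \eqref{e:wall}, the Cauchy--Schwarz inequality and \eqref{e:chain},
\[
1-\eta\le(W^{1/2}+\mu Y^{1/2})X^{1/2}\le(1+\mu^2)^{1/2}(W+Y)^{1/2}X^{1/2}\le(1+\mu^2)^{1/2}X^{3/4}.
\]
If $\eta<1$, this gives $X\ge(1-\eta)^{4/3}(1+\mu^2)^{-2/3}\ge1-\frac43\eta-\frac23\mu^2$. So in every case
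\begin{equation}\label{e:deficit}
1-X\le2(\eta+\mu^2).
\end{equation}

\paragraph{Choice of cutoff}
In case (D), $\vv\in V_0$ and $a(\vv,\vv)=\|\nabla\vv\|^2$. Take $\delta=U^{-1/4}$ and
\[
\rho=1-h\Big(\frac{\log\tilde d}{2\log\delta}\Big),
\]
with $h$ as in \eqref{e:cutoff}, extended by zero to negative arguments. Then $\rho=1$ where $\tilde d\ge\delta$ and $\rho=0$ where $\tilde d\le\delta^2$. Also $|\nabla\rho|\lesssim(d\log U)^{-1}$ and $|\nabla^2\rho|\lesssim d^{-2}$. Hardy's inequality lets us take $\mu^2\lesssim A/\log^2U$. Since $|\{d<s\}|\lesssim s$, we have $\|\nabla\xi\|\lesssim\delta^{-3}$, and so $\eta\lesssim\delta+U^{-1}\delta^{-3}\lesssim U^{-1/4}$.

In case (S) we may assume $\beta\le1$. The condition $a(\vv,\vK)=0$ reads $\int_{\partial\Omega}\vv\cdot\vK=0$. No non-zero rigid motion in $V$ satisfies it, so Korn's inequality gives $\|\vv\|_{H^1}^2\lesssim\|\sym\vv\|^2\le a(\vv,\vv)$, with a constant independent of $\beta$. Take $\rho=\rho_\delta$ from \eqref{e:cutoff}. Applying the second inequality in \eqref{e:hardy} to $|\vv|^2$ gives $\mu^2\lesssim\beta/\delta$, while $\eta\lesssim\delta+U^{-1}\delta^{-3/2}$. Choose $\delta=\max\{\beta^{1/2},U^{-2/5}\}$.

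In both cases, \eqref{e:deficit} gives $1-X\le\mathcal E$.
\end{proof}

\section{Steady flows heated from below}\label{s:steady}
\noindent
When $\mean{f\varphi}<0$, one cannot in general expect a decaying upper bound for all solutions. For instance, a source $f(z)$ in a box admits a motionless solution at every $R$. We therefore construct particular solutions that attain the last bound in \eqref{e:SFT}.

Let $\Omega$ be the unit disc, with wall law (F) and $\varphi=z$. Use polar coordinates $(x,z)=(r\cos\phi,r\sin\phi)$, so that $\vK\cdot\nabla=\partial_\phi$ and $d=1-r$. A bar denotes the average of a function or vector field over rotations. A function or field $h$ is \emph{odd} if $h(-\vec x)=-h(\vec x)$. We assume that
\begin{equation}\label{e:fclass}
f\in C_c^\infty(\Omega)\text{ is odd},\qquad q:=-r^{-2}\,\overline{zf}\ge0,\qquad q\not\equiv0.
\end{equation}
In words, each circle about the origin is on average heated from below, or is neutral. In particular $\mean{f\varphi}<0$. An example is $f=-z\,h(r)$ with a smooth bump function $h\ge0$.

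\subsection{The limiting flow}
\noindent
Let $\Delta_4=\partial_r^2+3r^{-1}\partial_r$ be the radial Laplacian in $\mathbb R^4$. The angular velocity $\sigma(r)$ of the limiting flow solves
\begin{equation}\label{e:sigma}
-\Delta_4\sigma=Q:=q/\sigma,\qquad\sigma(1)=0,\qquad\sigma>0\text{ on }[0,1).
\end{equation}
To find it, note that $q$ is a smooth function of $r^2$, and solve $-\Delta\sigma_1=q$ in the unit ball of $\mathbb R^4$ with zero boundary values. Then $\sigma_1\sim d$, and $0<c_1\le\sigma_1\le c_2$ on the support of $q$. The functions $\sigma_1/\sqrt{c_2}$ and $\sigma_1/\sqrt{c_1}$ are an ordered sub- and supersolution, so a smooth solution lies between them \cite[\S9.3]{Evans}. It is unique by the maximum principle, and hence radial. Thus $\sigma$ is a smooth function of $r^2$ with $\sigma\sim d$, and $Q\ge0$ is smooth with compact support.

For $h$ with $\bar h=0$, define $\partial_\phi^{-1}h=\frac1{2\pi}\int_0^{2\pi}t\,h(r,\phi+t)\,{\rm d}t$. This inverts $\partial_\phi$ and preserves smoothness, parity, compact support and the condition $\bar h=0$. Set
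\[
\vu_0=\sigma\vK,\qquad T_0=\sigma^{-1}\partial_\phi^{-1}f\in C_c^\infty(\Omega).
\]
Since $x=\partial_\phi z$, these satisfy
\begin{equation}\label{e:base}
\vu_0\cdot\nabla T_0=f,\qquad\Delta\vu_0=-Q\vK,\qquad\overline{xT_0}=r^2Q.
\end{equation}
The last two identities say that viscous and buoyant torques balance on every circle.

\begin{theorem}\label{t:steady}
Assume \eqref{e:fclass} and fix $\Pra\in(0,\infty)$. For all sufficiently large $R$, there is a smooth steady solution of \eqref{e:bouss} with $\vu=0$ at $\partial\Omega$ such that
\[
\|R^{-1/2}\vu-\vu_0\|_{H^1}+\|R^{1/2}T-T_0\|_{H^1}\lesssim R^{-1/6}.
\]
In particular, $R\gradT\to\|\nabla T_0\|^2$ and $\Nus/\Ray\to\|T_0\|^{-2}$ as $R\to\infty$.
\end{theorem}
\begin{remark}
Extended independently of $y$, these are also three-dimensional solutions in a periodic horizontal pipe. We make no claim about their stability.
\end{remark}

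Set $\epsilon=R^{-1/2}$, $\delta=\epsilon^{1/3}$ and $\nu=\epsilon\Pra$. After replacing $(\vu,T)$ by $(\vu/\epsilon,\epsilon T)$, we must solve
\begin{equation}\label{e:scaled}
\vu\cdot\nabla\vu+\nabla p=\nu(\Delta\vu+T\ez),\qquad\vu\cdot\nabla T=\epsilon\Delta T+f.
\end{equation}
We look for odd $\vu$ and $T$. By parity, it suffices to test the equations against odd functions. For the rest of this section $\delta$ is small, integrals are over $\Omega$ unless indicated, and $\|\cdot\|_p$ is the $L^p$-norm.

\subsection{Linear estimates}
\noindent
For scalar or vector $h\in H^1(\Omega)$, define
\[
\tn h^2=\delta^3\|\nabla h\|_2^2+\|d^{1/2}h\|_2^2.
\]
The integral of $|h|^2$ over $\{d<\delta\}$ is bounded by a constant times its integral over $\{\delta<d<2\delta\}$ plus $\delta^2\|\nabla h\|_2^2$. This and Ladyzhenskaya's inequality give
\begin{equation}\label{e:interp}
\|h\|_2\lesssim\delta^{-1/2}\tn h,\qquad\|h\|_{H^1}\lesssim\delta^{-3/2}\tn h,\qquad\|h\|_4\lesssim\delta^{-1}\tn h.
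\end{equation}
For a linear functional $\ell$, we write $\tn\ell_*$ for the dual norm over the relevant space of test functions.

The odd fields in $V_0$ split as $\bar V\oplus\tilde V$. Here $\bar V$ consists of the axisymmetric fields $s(r)\vK$, and $\tilde V$ consists of the fields with zero rotational average. The latter have the form $\nabla^\perp\psi=(-\partial_z\psi,\partial_x\psi)$, where $\psi\in H^2_0$ contains only even Fourier modes $e^{im\phi}$ with $|m|\ge2$. The momentum equation linearized at $\vu_0$ has the form
\[
B(\vv,\vb)=\int(\vu_0\cdot\nabla\vv+\vv\cdot\nabla\vu_0)\cdot\vb+\nu\,\nabla\vv:\nabla\vb.
\]
The vorticity of $\vu_0$ has radial derivative $-rQ$. So for smooth stream functions in $H^2_0$,
\begin{equation}\label{e:Bpsi}
B(\nabla^\perp\psi,\nabla^\perp\chi)=-\int\chi\,\partial_\phi(\sigma\Delta\psi+Q\psi)+\nu\int\Delta\psi\,\Delta\chi.
\end{equation}
The natural multiplier for the first term is $\psi/\sigma$, but this is not in $H^2_0$. The next identity allows us to use $\psi/(\sigma+\kappa)$ instead. A star denotes complex conjugation.

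\begin{lemma}\label{l:positive}
Let $\kappa\ge0$ and $\sigma_\kappa=\sigma+\kappa$. Suppose $\psi=r\sigma_\kappa\eta(r)e^{im\phi}$ belongs to $C_c^\infty(\Omega)$, with $|m|\ge2$. Then
\begin{equation}\label{e:identity}
-\operatorname{Re}\int(\sigma\Delta\psi+Q\psi)\frac{\psi^*}{\sigma_\kappa}=2\pi\int_0^1\Big[\sigma\sigma_\kappa\Big(|\eta'|^2+\frac{m^2-1}{r^2}|\eta|^2\Big)-\frac\kappa2Q|\eta|^2\Big]r^3\,{\rm d}r.
\end{equation}
If $\kappa>0$ is fixed so that $\kappa Q\le\sigma^2$, this is $\gtrsim\|d^{1/2}\nabla\psi\|_2^2$, uniformly in $m$.
\end{lemma}
\begin{proof}
With $y=\sigma_\kappa\eta$, we have $\Delta\psi=r\big(\Delta_4y-(m^2-1)r^{-2}y\big)e^{im\phi}$. Using \eqref{e:sigma},
\[
-\sigma\Delta_4y-Qy=-r^{-3}(r^3\sigma\sigma_\kappa\eta')'+\kappa\sigma'\eta'-\kappa Q\eta.
\]
Multiply by $\eta^*r^3$ and integrate. Since $\operatorname{Re}\int_0^1\sigma'\eta'\eta^*r^3\,{\rm d}r=\frac12\int_0^1Q|\eta|^2r^3\,{\rm d}r$, we obtain \eqref{e:identity}.

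If $\kappa Q\le\sigma^2$, the bracket is at least $\kappa\sigma(|\eta'|^2+\frac12m^2r^{-2}|\eta|^2)$. The last claim follows because $|\nabla\psi|^2\lesssim r^2|\eta'|^2+m^2|\eta|^2$.
\end{proof}

Such a $\kappa>0$ exists because $Q$ has compact support.

\begin{lemma}\label{l:linear}
Let $\delta$ be small.
\begin{enumerate}
\item[(i)] For each bounded functional $\ell$ on the odd functions in $H^1$, there is a unique odd $\theta\in H^1$ with $\int\sigma\,\partial_\phi\theta\,\xi+\epsilon\nabla\theta\cdot\nabla\xi=\ell(\xi)$ for all odd $\xi$. It satisfies $\tn\theta\lesssim\tn\ell_*$.
\item[(ii)] For each bounded functional $\ell$ on $\tilde V$, there is a unique $\tilde\vv\in\tilde V$ with $B(\tilde\vv,\cdot)=\ell$. It satisfies $\tn{\tilde\vv}\lesssim\delta^{-1/10}\tn\ell_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both problems and the norm $\tn\cdot$ are invariant under rotations. It is therefore enough to prove the estimates for one Fourier mode, with constants independent of $m$.

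In (i), existence and uniqueness follow from the Lax--Milgram theorem. Test the mode $m$, which is odd and so non-zero, against its conjugate. The real part of the left side is $\epsilon\|\nabla\theta\|_2^2$, and the imaginary part is $m\|\sigma^{1/2}\theta\|_2^2$. This gives the estimate.

In (ii), $B$ is a compact perturbation of a coercive form, so by the Fredholm alternative only the estimate needs proof. Let $\psi\in H^2_0$ be the $m$th mode of the stream function, and let $\Lambda$ be the dual norm of the corresponding part of $\ell$. Put
\[
D=\|\Delta\psi\|_2,\qquad P=\|d^{1/2}\nabla\psi\|_2,\qquad S^2=\delta^3D^2+P^2=\tn{\nabla^\perp\psi}^2.
\]
Pointwise, $|\psi|\le|\nabla\psi|/|m|$. Combined with $\|\nabla\psi\|_2^2\le D\|\psi\|_2$, this gives $|m|P\le|m|\|\nabla\psi\|_2\le D$.

First test against $\chi=\psi^*/\sigma_\kappa$, with $\kappa>0$ as in Lemma~\ref{l:positive}. We have $\tn{\nabla^\perp\chi}\lesssim S$. The viscous term in \eqref{e:Bpsi} equals the real number $\nu\int|\Delta\psi|^2/\sigma_\kappa$, up to an error $O(\nu D\|\nabla\psi\|_2)$. The lower bound in Lemma~\ref{l:positive} extends to $H^2_0$ by density. Taking imaginary parts and using \eqref{e:interp}, we get
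\begin{equation}\label{e:imag}
|m|P^2\lesssim\delta^3D\|\nabla\psi\|_2+\Lambda S\lesssim\delta S^2+\Lambda S.
\end{equation}

Next test against $\psi^*$ and take real parts. One integration by parts gives
\begin{equation}\label{e:real}
\delta^3D^2\lesssim|m|\Big|\int\sigma'\,\partial_r\psi\,\psi^*\Big|+\Lambda S\lesssim|m|P\,\|d^{-1/2}\psi\|_2+\Lambda S.
\end{equation}
Let $\gamma=1/30$. Hardy's inequalities give
\[
\|d^{\gamma-1/2}\psi\|_2\lesssim\|d^{\gamma+1/2}\nabla\psi\|_2+\|d^{\gamma+1/2}\psi\|_2\lesssim P,\qquad\|d^{-2}\psi\|_2\lesssim D.
\]
Splitting the disc at $d=\delta^3$, we find $\|d^{-1/2}\psi\|_2\lesssim\delta^{-1/10}P+\delta^{9/2}D$. Since $|m|P\le D$, the second term contributes $O(\delta^{9/2}D^2)$ to \eqref{e:real}, which is absorbed on the left. Hence $\delta^3D^2\lesssim\delta^{-1/10}|m|P^2+\Lambda S$. Together with \eqref{e:imag}, this yields
\[
S^2\lesssim\delta^{9/10}S^2+\delta^{-1/10}\Lambda S,
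\]
and so $S\lesssim\delta^{-1/10}\Lambda$.
\end{proof}

\subsection{Construction of the solution}
\begin{proof}[Proof of Theorem~\ref{t:steady}]
We correct $\vu_0$ for the non-axisymmetric part of the buoyancy force, and then find the remainder by a fixed point argument.

\paragraph{The corrector}
Taking $\kappa=0$ in \eqref{e:identity} shows that
\[
\int|\nabla\psi|^2-\frac Q\sigma|\psi|^2\ge3\int|\psi|^2
\]
for all $\psi\in H^1_0$ that contain only modes $|m|\ge2$. As $Q/\sigma$ is bounded, the left side is coercive on that space. The Lax--Milgram theorem and elliptic regularity then give an even $\psi_1\in C^\infty(\overline\Omega)$, with $\bar\psi_1=0$ and $\psi_1=0$ at $\partial\Omega$, such that
\[
\sigma\Delta\psi_1+Q\psi_1=\partial_\phi^{-1}\big(\partial_xT_0-\overline{\partial_xT_0}\big).
\]
Let $\psi_1^\delta=h(d/\delta)\psi_1$, with $h$ as in \eqref{e:cutoff}, and let $\vw_1=\nabla^\perp\psi_1^\delta\in\tilde V$. Both $\psi_1$ and $\partial_\phi\psi_1$ are $O(d)$. Therefore
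\[
\|\vw_1\|_\infty\lesssim1,\qquad\|\nabla\vw_1\|_2\lesssim\delta^{-1/2},\qquad|\partial_\phi(\sigma\Delta+Q)(\psi_1-\psi_1^\delta)|\lesssim\mathbf 1_{\{d<\delta\}}.
\]
Define the residual $\mathcal R(\vb)=\nu\int T_0\ez\cdot\vb-\nu B(\vw_1,\vb)$. For $\vb=\nabla^\perp\chi\in\tilde V$, formula \eqref{e:Bpsi} gives
\[
\mathcal R(\vb)=-\nu\int\chi\,\partial_\phi(\sigma\Delta+Q)(\psi_1-\psi_1^\delta)-\nu^2\int\Delta\psi_1^\delta\,\Delta\chi.
\]
By Hardy's inequality, $\int_{\{d<\delta\}}|\chi|\lesssim\delta^{5/2}\|\Delta\chi\|_2$. Both terms are thus $O(\delta^{11/2}\|\Delta\chi\|_2)$, and
\begin{equation}\label{e:residual}
\tn{\mathcal R}_*\lesssim\delta^4.
\end{equation}

\paragraph{The equations for the remainder}
For $\bar\vv=s(r)\vK\in\bar V$, set $J\bar\vv=-sT_0/\sigma$. This is the leading change in temperature caused by a change in angular velocity. We have $|\nabla\bar\vv|^2=((rs)')^2+s^2$, and $(rs)^2\le2\int_0^1|rs||(rs)'|\,{\rm d}r$. Also $T_0/\sigma$ is smooth and vanishes at the origin. Hence
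\begin{equation}\label{e:J}
\|\bar\vv\|_\infty+\|J\bar\vv\|_\infty+\|\nabla J\bar\vv\|_2\lesssim\|\nabla\bar\vv\|_2.
\end{equation}
We seek a solution of \eqref{e:scaled} in the form
\[
\vu=\vu_0+\bar\vv+\vw,\qquad\vw=\nu\vw_1+\tilde\vv,\qquad T=T_0+\Theta,\qquad\Theta=J\bar\vv+\theta,
\]
with $\bar\vv\in\bar V$, $\tilde\vv\in\tilde V$ and $\theta\in H^1$ odd.

The definition of $J$ gives $\vu_0\cdot\nabla J\bar\vv+\bar\vv\cdot\nabla T_0=0$. By \eqref{e:base}, the heat equation with its Neumann condition becomes
\begin{equation}\label{e:fp1}
\int\sigma\,\partial_\phi\theta\,\xi+\epsilon\nabla\theta\cdot\nabla\xi=\int(\epsilon\Delta T_0-\vw\cdot\nabla T_0)\xi+\big(\Theta(\bar\vv+\vw)-\epsilon\nabla J\bar\vv\big)\cdot\nabla\xi
\end{equation}
for odd $\xi\in H^1$.

In the momentum equation, an advection term built from two axisymmetric fields is a gradient, and drops out. For $\vb\in\bar V$, \eqref{e:base} gives $\int(T_0\ez+\Delta\vu_0)\cdot\vb=0$ and $\int(J\bar\vv)\ez\cdot\vb=-\int(Q/\sigma)\bar\vv\cdot\vb$. Testing against $\bar V$ and $\tilde V$ therefore gives, respectively,
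\begin{align}
\int\nabla\bar\vv:\nabla\vb+\frac Q\sigma\bar\vv\cdot\vb&=\int\theta\,\ez\cdot\vb+\nu^{-1}\vw\otimes\vw:\nabla\vb,\label{e:fp2}\\
B(\tilde\vv,\vb)&=\mathcal R(\vb)+\int\nu\Theta\,\ez\cdot\vb+(\vw\otimes\vw+\bar\vv\otimes\vw+\vw\otimes\bar\vv):\nabla\vb.\label{e:fp3}
\end{align}

\paragraph{The fixed point}
Let $\mathcal C$ be the set of triples $(\theta,\bar\vv,\tilde\vv)$ with
\[
\tn\theta\le\delta^{5/2},\qquad\|\nabla\bar\vv\|_2\le\delta^{12/5},\qquad\tn{\tilde\vv}\le\delta^{15/4}.
\]
Insert such a triple into the right sides of \eqref{e:fp1}--\eqref{e:fp3}, and solve the three linear problems on the left for $(\theta^\sharp,\bar\vv^\sharp,\tilde\vv^\sharp)$. This is possible by Lemma~\ref{l:linear} and because $Q\ge0$. On $\mathcal C$, \eqref{e:interp} and \eqref{e:J} give
\[
\|\vw\|_2\lesssim\delta^3,\quad\|\vw\|_4\lesssim\delta^{11/4},\quad\|\bar\vv\|_\infty\lesssim\delta^{12/5},\quad\|\Theta\|_2\lesssim\delta^2,\quad\|\Theta\|_4\lesssim\delta^{3/2}.
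\]
Since $T_0$ has compact support, the first term on the right of \eqref{e:fp1} has dual norm $O(\delta^3)$. In \eqref{e:fp2}, Hardy's inequality gives $|\int\theta\,\ez\cdot\vb|\lesssim\tn\theta\|\nabla\vb\|_2$. Using \eqref{e:interp} for the test functions, together with \eqref{e:residual}, we obtain
\begin{align*}
\tn{\theta^\sharp}&\lesssim\delta^3+\delta^{-3/2}\big(\delta^{2}\delta^{12/5}+\delta^{3/2}\delta^{11/4}+\delta^3\delta^{12/5}\big)\lesssim\delta^{11/4},\\
\|\nabla\bar\vv^\sharp\|_2&\lesssim\delta^{5/2}+\delta^{-3}\delta^{11/2}\lesssim\delta^{5/2},\\
\tn{\tilde\vv^\sharp}&\lesssim\delta^{-1/10}\Big(\delta^4+\delta^3\delta^{2}\delta^{-1/2}+\delta^{-3/2}\big(\delta^{11/2}+\delta^{12/5}\delta^3\big)\Big)\lesssim\delta^{19/5}.
\end{align*}
Each final exponent is strictly larger than the corresponding one in the definition of $\mathcal C$. So $\mathcal C$ is mapped into itself when $\delta$ is small.

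The set $\mathcal C$ is convex, and it is compact and metrizable in the weak topology of $H^1$. The map is weakly sequentially continuous, because $H^1$ embeds compactly in $L^4$. The Schauder--Tychonoff theorem gives a fixed point. It is a weak solution of \eqref{e:scaled}, and it is smooth by elliptic regularity. Finally, \eqref{e:interp} and \eqref{e:J} show that $\|T-T_0\|_{H^1}\lesssim\delta$ and $\|\vu-\vu_0\|_{H^1}\lesssim\delta^{9/4}$. Since $\delta=R^{-1/6}$, undoing the rescaling proves the theorem.
\end{proof}

\section{Conclusion}\label{s:conclusion}
\noindent
None of the three exponents in \eqref{e:SFT} can be improved for general sources, even by using the full momentum equation. The exponent $1$ is attained by steady no-slip solutions at every Prandtl number. The exponent $2/3$ is attained by \emph{all} solutions when $f=\vg\cdot\vv$ for an admissible field $\vv$, provided that $\vv$ is a rigid motion or $\Pra\ge R^{1/3}$. In those cases the Boussinesq equations obey the ultimate law $\Nus\sim\Ray^{1/2}$. For the drum we also know the prefactor and the limiting flow, so turbulence is excluded at leading order in a borderline problem with $\mean{f\varphi}=0$.

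At fixed Prandtl number, our results for all solutions rely on the rotational symmetry of the container and on a source adapted to it. We do not know whether \eqref{e:intro1} persists at fixed $\Pra$ for general sources with zero horizontal averages. For a fixed no-slip wall, Theorem~\ref{t:noslip} leaves a gap between $R^{-2/3}$ and $R^{-1/2}$, which comes from the unknown drag on the wall.

The turbulent flows seen with heating from below are a separate problem. Theorem~\ref{t:steady} shows that $\Nus\lesssim\Ray^{1/2}$ fails there for some exact solutions, and motionless states show that the reverse bound can fail too. A general proof of the mixing-length law in that setting will have to single out the solutions that are dynamically relevant. A natural first step is to decide whether the solutions of Theorem~\ref{t:steady} are stable in two dimensions, as the simulations in \cite{Miquel} suggest for their stress-free counterparts.

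\end{document}
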